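\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\map}{\dashrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\title{Generic projective space bundles and the graph of a foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M22, 14J40, 37F75}

\begin{abstract}
We give a short proof of the theorem of Araujo and Druel that characterizes generic projective space bundles by slopes with respect to movable curve classes. One application of Nadel vanishing, followed by restriction to the graph of a foliation, shows that certain adjoint linear systems on the leaves are empty. A Hilbert polynomial argument then shows both that the leaves are projective spaces and that they are disjoint. We also recover the Araujo--Druel bound for the algebraic rank of a foliation, together with their description of the extremal cases.
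\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A projective variety whose tangent sheaf is more positive than an ample line bundle, even in some directions only, tends to be built from projective spaces. This principle goes back to Kobayashi and Ochiai \cite{KO73}, and appears in various forms in \cite{ADK08} and \cite{Hor14}. Araujo and Druel proved a version in which positivity is tested against an arbitrary movable curve class. Following them, we call $X$ a \emph{generic $\bP^r$-bundle} if it has an almost proper dominant map $X\map Y$ with general fiber $\bP^r$.

\begin{thm}[{\cite[Theorem 1.2]{AD19}}]\label{thm:main}
Let $L$ be an ample Cartier divisor on a normal $\bQ$-factorial complex projective variety $X$. If $\mu^{\max}_\alpha(T_X)>L\cdot\alpha$ for some movable curve class $\alpha$, then $X$ is a generic $\bP^r$-bundle for some $r\ge1$.
\end{thm}

Our purpose is to give a simpler proof of this theorem. We prove it in its refined form \cite[Theorem 3.1]{AD19}, which is Theorem~\ref{thm:refined} below.

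The proof in \cite{AD19} starts from the algebraicity theorem of \cite{CP19}, which provides an algebraically integrable foliation $\sF$ of rank $r$ with $K_\sF+rL$ not pseudo-effective. It then has two stages. The first identifies the leaves. It uses a base change to a family with reduced fibers in codimension one, formulas for ramification divisors, positivity of direct images \cite[Lemma 2.14]{Hor12}, and the adjunction-theoretic classification \cite[Lemma 2.5]{Hor14}. The second shows that general leaves are disjoint. It uses the extension of the projective bundle structure over the whole space of leaves \cite[Proposition 4.10]{AD14}, and a lemma on symmetric powers based on Fujiwara's work on semi-ample bundles \cite{Fuw92}.

We use none of these results for Theorem~\ref{thm:main}. Algebraicity is a short count of sections, which we reproduce. The two stages are replaced by two observations.
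\begin{itemize}
\item The $s$-fold fiber product of the family of leaves may be very singular. However, along the diagonal and outside codimension two in $X$, it has a smooth branch with normal bundle $\sF^{\oplus(s-1)}$. A top-degree form on any resolution pulls back holomorphically to this branch. This produces $K_\sF$ directly, with no base change and no study of special fibers (Proposition~\ref{prop:key}).
\item The forms may have poles along divisors that are exceptional over $X$. If general leaves met, there would be such a divisor on each leaf, and its Hilbert polynomial would have degree $r-1$ and $r$ roots (Lemma~\ref{lemma:Fujita}). So no second stage is needed.
\end{itemize}
Apart from general facts of birational geometry, the inputs are Nadel vanishing, the basic properties of slopes, and the elementary characterization of $\bP^r$ among polarized varieties of degree one.

The same proposition gives the applications to foliations found in \cite{AD19}. Let $\sF$ be a foliation on a projective manifold $X$. Its \emph{algebraic part} $\sF^a$ is its largest algebraically integrable subfoliation, and its \emph{algebraic rank} $r^a(\sF)$ is the rank of $\sF^a$. It is \emph{purely transcendental} if $\sF^a=0$. When $-K_\sF$ is big, the \emph{generalised index} $\widehat\iota(\sF)$ is the supremum of the real numbers $t$ such that $-K_\sF-tL$ is pseudo-effective for some ample integral divisor $L$. The supremum is attained, since for fixed $t>0$ only finitely many numerical classes $L$ qualify.

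\begin{thm}[{\cite[Theorem 1.5]{AD19}}]\label{thm:rank}
Let $\sF\subsetneq T_X$ be a foliation with $-K_\sF$ big on a complex projective manifold of dimension $n$. Then $r^a(\sF)\ge\widehat\iota(\sF)$. Equality holds exactly when $X\cong\bP^n$ and $\sF$ is the pull-back, under a linear projection, of a purely transcendental foliation with trivial canonical class on $\bP^{n-r^a(\sF)}$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.8]{AD19}}]\label{thm:rc}
In the situation of Theorem~\ref{thm:rank}, if $r^a(\sF)\le\widehat\iota(\sF)+1$, then a general leaf of $\sF^a$ has rationally connected closure.
\end{thm}

Unlike the original proof of Theorem~\ref{thm:rank}, ours does not use the main theorems of \cite{ADK08} and \cite{Hor14}. For Theorem~\ref{thm:rc}, and only there, we quote the rational connectedness theorems of \cite{CP19} and \cite{GHS03}.

Several ingredients are borrowed. The graph of a foliation and the count of sections in Lemma~\ref{lemma:algebraic} are due to Bogomolov--McQuillan \cite{BM16}, Bost \cite{Bos01} and Campana--P\u{a}un \cite{CP19}. Smoothness of the graph along a curve is exploited in \cite{KST07} and \cite{Hor14}. The fiber product trick is Viehweg's \cite{Vie83}, and its combination with vanishing theorems goes back to Koll\'ar \cite{Kol86}. The statements closest to Proposition~\ref{prop:key} are \cite[Lemma 2.14]{Hor12} and \cite[Proposition 4.1]{Dru17}; the latter allows a boundary, and is deduced from weak positivity and the reduced fiber theorem. Without boundary, Lemma~\ref{lemma:Fujita} and its proof are Fujita's \cite[Theorem 2.2]{Fuj89}. The formal Steps 2 and 3 in Section~\ref{sec:bundles} follow \cite{AD19}. In Section~\ref{sec:rank}, the comparison of $K_\sF$ with $K_{\sF^a}$ is taken from \cite{Dru17} and from Liu \cite{Liu22}, who extended the inequality of Theorem~\ref{thm:rank} to $\bQ$-factorial varieties. The idea of finding a common point of the leaves comes from \cite{AD13}. Our contribution is the shortcut given by the two observations above.

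\medskip
\noindent{\bf Notation and conventions.}
Varieties are irreducible and defined over $\mathbb C$. An open subset is \emph{large} if its complement has codimension at least two. A rational map is \emph{almost proper} if it restricts to a proper morphism between dense open subsets. A real curve class is \emph{movable} if it is nonnegative on all effective divisors. By duality, a divisor is pseudo-effective if and only if it is nonnegative on all movable classes. We abbreviate ``simple normal crossing'' to snc, and often keep the name $L$ for a pull-back of $L$.

\section{Foliations}

In this section $X$ is a normal $\bQ$-factorial projective variety of dimension $n$.

\subsection{Basic notions}
A \emph{foliation} is a saturated subsheaf $\sF\subset T_X$ stable under the Lie bracket. Its canonical class is given by $\sO_X(-K_\sF)\cong\det\sF$.

\begin{say}[The graph]\label{graph}
Let $\sF$ have rank $r$, and let $X^\circ$ be a large open subset on which $X$ is smooth and $\sF$ is a subbundle. By Frobenius' theorem, $X^\circ$ is covered by polydiscs $U=B\times B'$ on which $\sF$ is the tangent bundle of the \emph{plaques} $\{b\}\times B'$. For $s\ge2$ set
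$$
\Lambda_s(U)=\{(x_1,\dots,x_s)\in U^s \mid x_1,\dots,x_s\text{ lie on one plaque}\}\cong B\times (B')^s .
$$
This is a connected manifold of dimension $n+(s-1)r$ that contains $U$ as its diagonal. Its germ at a point of the diagonal does not depend on the chart. The map $(v_i)\mapsto(v_i-v_1)_{i\ge2}$ identifies the normal bundle of the diagonal with $\sF^{\oplus(s-1)}$. We get isomorphisms, compatible on overlaps,
\begin{equation}\label{eq:adjunction}
\sO\big(K_{\Lambda_s(U)}\big)_{|U}\cong\sO_U\big(K_X+(s-1)K_\sF\big).
\end{equation}
\end{say}

\subsection{Foliations with algebraic leaves}

\begin{say}[The family of leaves]\label{family}
A foliation $\sF$ is \emph{algebraically integrable} if its general leaf is open in its Zariski closure. The closures of the leaves then define a rational map to the Chow variety of $X$ (see \cite[Lemma 3.9]{AD14}). Let $Y$ be a projective resolution of the closure of its image. We obtain a map $\pi\colon X\map Y$ with irreducible general fibers that induces $\sF$. Since the universal cycle is equidimensional, the image of a prime divisor of $X$ has codimension at most one in $Y$.

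Let $Z_0$ be the normalization of the graph of $\pi$, with projections $\nu_0\colon Z_0\to X$ and $\psi_0\colon Z_0\to Y$. It is finite over $X\times Y$, and a general fiber $F$ of $\psi_0$ is the normalization of the closure of a leaf. The exceptional locus of $\nu_0$ has pure codimension one because $X$ is $\bQ$-factorial \cite[1.40]{Deb01}. Thus \emph{either some $\nu_0$-exceptional prime divisor dominates $Y$, or $\pi$ is almost proper with general fiber $F$.}

We denote by $Z$ a projective resolution of $Z_0$, by $\nu\colon Z\to X$ and $\psi\colon Z\to Y$ the induced morphisms, and by $Z_y$ a general fiber of $\psi$. We fix a very ample divisor $H$ on $Y$, with $H=0$ if $Y$ is a point.
\end{say}

Recall Nadel's vanishing theorem \cite[Theorem 9.4.8]{Laz04}. Let $M$ be a divisor and $\Gamma$ an effective $\bQ$-divisor on a projective manifold $W$, with $M-\Gamma$ nef and big. Then $\sO_W(K_W+M)\otimes\sJ(\Gamma)$ has no higher cohomology. The multiplier ideal $\sJ(\Gamma)$ is trivial wherever $\Gamma$ is snc with coefficients less than $1$. The case $\Gamma=0$ is Kawamata--Viehweg vanishing.

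\begin{prop}\label{prop:key}
In the setup of \ref{family}, let $N$ be an integral divisor on $Z$ and $\delta$ a rational number, of either sign. Assume that
\begin{enumerate}
\item $N+\delta\psi^*H=A+\Delta$, where $A$ is an ample $\bQ$-divisor and $\Delta$ is snc with coefficients in $[0,1)$;
\item $H^0\big(Z_y,K_{Z_y}+N_{|Z_y}\big)\ne0$ for general $y\in Y$.
\end{enumerate}
Then $K_\sF+\nu_*(N+\delta\psi^*H)$ is pseudo-effective.
\end{prop}

\begin{proof}
Set $m=\dim Y$, and fix $s\ge2$ with $s\delta\in\mathbb Z$. Let $Y^\circ\subset Y$ be a dense open subset over which $\psi$ is smooth and $\Delta$ is relatively snc. Let $W^\circ\subset Z^s$ be the $s$-fold fiber product of $\psi^{-1}(Y^\circ)$ over $Y^\circ$. Let $W$ be a projective resolution of its closure $W'\subset Z^s$ that is an isomorphism over $W^\circ$. Write $p_i\colon W\to Z$ and $q\colon W\to Y$ for the projections.

\medskip\noindent\textbf{Step 1.} We construct a twisted top-degree form on $W$. Set
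$$
M=\sum_i p_i^*N+s\delta\,q^*H,\qquad \Gamma=\sum_ip_i^*\Delta,\qquad \sE=\sO_W(K_W+M)\otimes\sJ(\Gamma).
$$
The ideal $\sJ(\Gamma)$ is trivial on $W^\circ$, and $M-\Gamma=\sum p_i^*A$ is nef and big. By Nadel vanishing, $\sE(kq^*H)$ has no higher cohomology for any $k\ge0$. For $k\gg0$, the Leray spectral sequence and Serre's theorems give $R^iq_*\sE=0$ for $i>0$. Hence $(q_*\sE)(kH)$ has no higher cohomology for any $k\ge0$. So $(q_*\sE)(mH)$ is $0$-regular, and therefore globally generated \cite[Theorem 1.8.5]{Laz04}.

Take $y\in Y^\circ$ general and a nonzero section $\tau$ as in (2). By global generation and generic base change, the section $\tau\boxtimes\dots\boxtimes\tau$ on $q^{-1}(y)=Z_y^s$ extends to
$$
\sigma\in H^0(W,K_W+M+mq^*H).
$$
In particular, $\sigma$ does not vanish identically on the diagonal of $W^\circ$.

\medskip\noindent\textbf{Step 2.} We restrict $\sigma$ to the graph. Choose $X^\circ$ as in \ref{graph} such that $\nu$ is an isomorphism over it, and regard $X^\circ$ as an open subset of $Z$. Let $\Lambda=\Lambda_s(U)\subset Z^s$. Since $\psi$ is constant on plaques, the dense part of $\Lambda$ lying over $Y^\circ$ is contained in $W^\circ$. It is open in $W^\circ$, as the dimensions agree. Thus $\Lambda\subset W'$, and the inclusion lifts to a meromorphic map $\Lambda\map W$. Since $\Lambda$ is smooth and $W$ is projective, this lift is holomorphic outside an analytic subset of codimension at least two.

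The form $\sigma$ takes values in a line bundle pulled back from $Z^s$. By Hartogs' theorem, its pull-back to $\Lambda$ is a holomorphic top-degree form on all of $\Lambda$, with values in that bundle. Restrict it to the diagonal $U$. By \eqref{eq:adjunction} we obtain a holomorphic section over $U$ of
$$
D_s=K_X+(s-1)K_\sF+s\,\nu_*(N+\delta\psi^*H)+m\,\nu_*\psi^*H .
$$
Over $Y^\circ$, all these local sections agree with one nonzero rational section, namely the restriction of $\sigma$ to the diagonal of $W^\circ$. That rational section therefore has no pole on the large open subset $X^\circ$, and $D_s$ is linearly equivalent to an effective divisor. Divide by $s$ and let $s\to\infty$.
\end{proof}

\subsection{Foliations of positive slope}

Let $\alpha$ be a movable class. The slope of a nonzero torsion-free sheaf is $\mu_\alpha(\sE)=\det\sE\cdot\alpha/\operatorname{rank}\sE$. We write $\mu^{\max}_\alpha$ for the supremum of the slopes of nonzero subsheaves, and $\mu_\alpha^{\min}$ for the infimum of the slopes of nonzero torsion-free quotients. We set $\mu_\alpha^{\max}(0)=-\infty$. There is no nonzero map $\sE\to\sE'$ if $\mu^{\min}_\alpha(\sE)>\mu^{\max}_\alpha(\sE')$.

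We use two standard facts \cite[Corollary 2.26 and Theorem 4.2]{GKP16}. First, $\sE$ has a Harder--Narasimhan filtration $0=\sE_0\subsetneq\dots\subsetneq\sE_k=\sE$ by saturated subsheaves, for which the numbers
$$
\mu_\alpha(\sE_i/\sE_{i-1})=\mu_\alpha^{\min}(\sE_i)=\mu_\alpha^{\max}(\sE/\sE_{i-1})
$$
strictly decrease. Its first step $\sE_1$ is the \emph{maximal destabilizing subsheaf}. Second, $\mu_\alpha^{\min}$ is additive under tensor products taken modulo torsion.

The next lemma is due to Campana and P\u{a}un \cite{CP19}.

\begin{lemma}\label{lemma:algebraic}
Let $\sG\ne0$ be a step of the Harder--Narasimhan filtration of a foliation $\sF$, and suppose that $\mu:=\mu_\alpha^{\min}(\sG)>0$. Then $\sG$ is an algebraically integrable foliation.
\end{lemma}

\begin{proof}
The bracket induces an $\sO_X$-linear map $\sG\otimes\sG\to\sF/\sG$. It vanishes because $2\mu>\mu>\mu_\alpha^{\max}(\sF/\sG)$. So $\sG$ is a foliation, say of rank $r$.

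Apply \ref{graph} to $\sG$. The Zariski closure $V\subset X\times X$ of $\Lambda_2(U)$ is irreducible and independent of $U$. Let $M$ be an ample divisor on $X$, and set $\sO_V(k)=\big(\sO_X(kM)\boxtimes\sO_X(kM)\big)_{|V}$. A nonzero section of $\sO_V(k)$ restricts to a nonzero section on each $\Lambda_2(U)$. Filtering by the order of vanishing along the diagonal, we get
$$
h^0\big(V,\sO_V(k)\big)\le\sum_{i\ge0}h^0\big(X^\circ,(\mathrm{S}^i\sG^*)(2kM)\big).
$$
Holomorphic sections on $X^\circ$ are algebraic here, by normality and GAGA. If the $i$-th term is nonzero, there is a nonzero map $\sG^{\otimes i}\to\sO_X(2kM)$. This forces $i\le ck$, where $c=2M\cdot\alpha/\mu$.

Choose an embedding $\sG^*\subset\sO_X(aM)^{\oplus r}$ with $a>0$. For $i\le ck$, the $i$-th term is at most
$$
\binom{i+r-1}{r-1}\,h^0\big(X,(ai+2k)M\big)=O(k^{n+r-1}).
$$
The sum is therefore $O(k^{n+r})$, so $\dim V\le n+r$. The fiber of $V$ over a general point $x\in X$ then has dimension $r$, and it contains the plaque through $x$. Hence the leaf through $x$ is algebraic.
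\end{proof}

\section{Generic projective space bundles}\label{sec:bundles}

The following statement contains Theorem~\ref{thm:main}.

\begin{thm}[{\cite[Theorem 3.1]{AD19}}]\label{thm:refined}
Let $X$ be a normal $\bQ$-factorial projective variety, $L$ an ample Cartier divisor, and $\alpha$ a movable class with $\mu_\alpha^{\max}(T_X)>L\cdot\alpha$. Let $\sT_1\subset T_X$ be the maximal destabilizing subsheaf, of rank $r_1$.
\begin{enumerate}
\item The sheaf $\sT_1$ is the foliation induced by a generic $\bP^{r_1}$-bundle structure on $X$, and $L$ is the hyperplane class on a general fiber. Moreover, $\mu_\alpha^{\max}(T_X/\sT_1)\le L\cdot\alpha$.
\item Every foliation $\sF$ with $\mu_\alpha(\sF)>L\cdot\alpha$ contains $\sT_1$. It equals $\sT_1$ if and only if it is algebraically integrable.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1.} Let $\sF$ be an algebraically integrable foliation of rank $r$ with $\mu_\alpha(\sF)>L\cdot\alpha$, so that $K_\sF+rL$ is not pseudo-effective. In the notation of \ref{family}, we show that $\pi$ is almost proper and that $(F,L)\cong(\bP^r,\sO(1))$.

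Let $S\subset Z_0$ be a $\nu_0$-exceptional prime divisor dominating $Y$ if there is one, and set $S=0$ otherwise. Take for $Z$ a log resolution of $(Z_0,S)$, and let $D$ be the strict transform of $S$. We may arrange that there is an effective divisor $E$, exceptional over $Z_0$, such that $-E$ is ample over $Z_0$ and $D+E$ has snc support.

Let $1\le j\le r$, let $\delta>0$ be rational, and set $N=j\nu^*L+D$. The divisor $j\nu_0^*L+\delta\psi_0^*H$ is ample, since $Z_0$ is finite over $X\times Y$. Hence, for rational numbers $0<\eta'\ll\eta\ll1$, the decomposition
$$
N+\delta\psi^*H=\big(j\nu^*L+\delta\psi^*H-\eta E+\eta'D\big)+\big(\eta E+(1-\eta')D\big)
$$
satisfies condition (1) of Proposition~\ref{prop:key}. Note that $\nu_*D=0$. If condition (2) held, then $K_\sF+jL+\delta\nu_*\psi^*H$ would be pseudo-effective for every $\delta>0$, and so would $K_\sF+rL$. By semicontinuity, we conclude that for general $y$
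$$
H^0\big(Z_y,K_{Z_y}+D_{|Z_y}+jL\big)=0\qquad\text{for }j=1,\dots,r.
$$
The divisor $D_{|Z_y}$ is smooth. None of its components is exceptional over $F$, because $Z\to Z_0$ is an isomorphism at the generic point of $D$. Lemma~\ref{lemma:Fujita} below gives $(F,L)\cong(\bP^r,\sO(1))$ and $D_{|Z_y}=0$. Thus $S=0$, and $\pi$ is almost proper.

\medskip\noindent\textbf{Step 2.} Two foliations $\sF\subset\sF'$ as in Step 1 are equal. Indeed, let $F\subset F'\cong\bP^{r'}$ be their leaves through a general point. The map $\pi$ is a morphism near $F$ and contracts $F$. If $\pi_{|F'}$ were not constant, a general member of $|H|$ would pull back to a hypersurface of $\bP^{r'}$ disjoint from $F$. This is impossible since $\dim F>0$.

\medskip\noindent\textbf{Step 3.} Let $\sT_\bullet$ be the Harder--Narasimhan filtration of $T_X$. Since $L\cdot\alpha\ge0$, Lemma~\ref{lemma:algebraic} shows that Step 1 applies to $\sT_1$. If $\mu_\alpha^{\max}(T_X/\sT_1)>L\cdot\alpha$, it applies to $\sT_2$ as well, contradicting Step 2. This proves (1).

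Let $\sF$ be as in (2), with maximal destabilizing subsheaf $\sF_1$. We have $\mu_\alpha^{\min}(\sF_1)>L\cdot\alpha\ge\mu_\alpha^{\max}(T_X/\sT_1)$, so $\sF_1\subset\sT_1$. Lemma~\ref{lemma:algebraic} and Step 2 give $\sT_1=\sF_1\subset\sF$. If $\sF$ is algebraically integrable, Step 2 gives $\sF=\sT_1$. The converse follows from (1).
\end{proof}

It remains to prove the lemma. We use the following elementary fact \cite[Theorem 1.1]{KO73}.
\begin{itemize}
\item[(KO)] Let $L$ be an ample line bundle on an integral projective scheme $F$ of dimension $r$. If $L^r=1$ and $h^0(F,L)\ge r+1$, then $(F,L)\cong(\bP^r,\sO(1))$.
\end{itemize}

\begin{lemma}\label{lemma:Fujita}
Let $L$ be an ample Cartier divisor on a normal projective variety $F$ of dimension $r\ge1$. Let $V\to F$ be a projective resolution, and $D\subset V$ a smooth divisor, possibly zero, with no exceptional component. If $H^0(V,K_V+D+jL)=0$ for $j=1,\dots,r$, then $D=0$ and $(F,L)\cong(\bP^r,\sO(1))$.
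\end{lemma}

\begin{proof}
The divisor $L$ is nef and big on $V$ and on each component of $D$. So $K_V+jL$ and $K_D+jL$ have no higher cohomology for $j\ge1$. The sequence
$$
0\to\sO_V(K_V+jL)\to\sO_V(K_V+D+jL)\to\sO_D(K_D+jL)\to0
$$
then shows that the polynomials $\chi(V,K_V+tL)$ and $\chi(D,K_D+tL)$ both vanish at $t=1,\dots,r$. If $D\ne0$, the second has degree exactly $r-1$, which is absurd. So $D=0$.

The first polynomial must be $d\binom{t-1}{r}$, where $d=L^r$. Comparing its coefficient of $t^{r-1}$ with the Riemann--Roch formula gives $\big(K_V+(r+1)L\big)\cdot L^{r-1}=0$. Its value at $t=r+1$ is $d>0$, so $K_V+(r+1)L$ is linearly equivalent to an effective divisor $E$. Since $E\cdot L^{r-1}=0$, the divisor $E$ is exceptional over $F$. As $F$ is normal, for every $k\ge0$ we get
$$
h^0(F,kL)=h^0(V,E+kL)=d\binom{r+k}{r}.
$$
Taking $k=0$ gives $d=1$, and taking $k=1$ gives $h^0(F,L)=r+1$. Now apply (KO).
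\end{proof}

\section{The algebraic rank}\label{sec:rank}

In this section $X$ is a projective manifold of dimension $n$. Let $\sG\subset\sF$ be foliations on $X$ with $\sG$ algebraically integrable, and apply the notation of \ref{family} to $\sG$. Then $\sF$ is the pull-back under $\pi$ of a foliation $\sH$ on $Y$ \cite[Lemma 6.7]{AD13}. The foliation $\sH$ is purely transcendental exactly when $\sG=\sF^a$.

\begin{lemma}\label{lemma:compare}
If $K_\sH$ is pseudo-effective, then so is $K_\sF-K_\sG$. This is the case when $\sG=\sF^a$.
\end{lemma}

\begin{proof}
No divisor of $X$ is mapped into a subset of codimension two in $Y$. So there is a large open subset of $X$ on which $\sF$ and $\sG$ are subbundles, and on which $\pi$ is a morphism to the locus where $\sH$ is a subbundle. There $d\pi$ induces a generic isomorphism $\sF/\sG\to\pi^*\sH$. Its determinant is a nonzero section of $K_\sF-K_\sG-\nu_*\psi^*K_\sH$, which proves the first claim.

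If $K_\sH$ is not pseudo-effective, then $\mu_\beta^{\max}(\sH)>0$ for some movable class $\beta$ on $Y$. By Lemma~\ref{lemma:algebraic}, $\sH$ is then not purely transcendental.
\end{proof}

\begin{prop}\label{prop:extremal}
Let $r$ be the rank of $\sG$, and assume that $\sF\ne T_X$. Suppose that $K_\sF-K_\sG$ and $-K_\sF-tL$ are pseudo-effective, where $L$ is an ample divisor, $t>0$ and $t\ge r$. Then $t=r$ and $(X,L)\cong(\bP^n,\sO(1))$. Moreover, $\sG$ is induced by a linear projection to $\bP^{n-r}$, and $\sF$ is the pull-back of a foliation on $\bP^{n-r}$ with trivial canonical class.
\end{prop}

\begin{proof}
The class $-K_\sG-tL$ is pseudo-effective. Hence $0<r<n$, and $Q:=-K_\sG-rL$ is pseudo-effective.

\medskip\noindent\textbf{Step 1.} We show that $(F,L)\cong(\bP^r,\sO(1))$. Choose $Z$ with an effective $\nu$-exceptional divisor $E$ with snc support such that $-E$ is $\nu$-ample. For $1\le j\le r$ and rational $0<\varepsilon\ll\eta\ll1$, the divisor $j\nu^*L-\eta E-\varepsilon\psi^*H$ is ample. Suppose that $K_{Z_y}+jL$ has a nonzero section. Proposition~\ref{prop:key}, with $N=j\nu^*L$, $\delta=-\varepsilon$ and $\Delta=\eta E$, shows that $K_\sG+jL-\varepsilon\nu_*\psi^*H$ is pseudo-effective. Adding $Q+(r-j)L$, we find that $-\nu_*\psi^*H$ is pseudo-effective. This is absurd since $\dim Y>0$. So Lemma~\ref{lemma:Fujita} applies.

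\medskip\noindent\textbf{Step 2.} We pull the leaves back to a curve. Choose $X^\circ$ as in \ref{graph}, with $\nu$ an isomorphism over it. For $c\in X^\circ$ let $F_c$ be the Zariski closure of the leaf through $c$. Take a very general point $x$, a general point $x'$, and a smooth complete intersection curve $C\subset X^\circ$ through both. Let $P$ be the normalization of the closure in $C\times X$ of the union of the sets $\{c\}\times F_c$, for general $c\in C$. Write $e\colon P\to X$ for the projection, $\xi=e^*L$, and $f$ for the class of a fiber of $P\to C$.

The divisor $\xi$ is nef, it is ample on every fiber $P_c$, and $\xi^r\cdot P_c=1$. So $P_c$ is irreducible and generically reduced. It is then reduced, being a Cartier divisor on a normal variety. By semicontinuity and (KO), $(P_c,\xi)\cong(\bP^r,\sO(1))$ for all $c$. Thus $P$ is a projective bundle with tautological class $\xi$, and
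$$
K_{P/C}\equiv-(r+1)\xi+d\,f,\qquad\text{where } d=\xi^{r+1}.
$$
The manifolds $\Lambda_2(U)\cap(C\times X)$ are smooth local branches of the image of $P$ in $C\times X$, so they lift to open subsets of $P$. It follows that $e(P_c)=F_c$ for all $c$, and that the diagonal lifts to a section $C_0\subset P$ with normal bundle $\sG_{|C}$. Therefore $K_\sG\cdot C=K_{P/C}\cdot C_0=d-(r+1)L\cdot C$, that is,
\begin{equation}\label{eq:degree}
d=L\cdot C-Q\cdot C .
\end{equation}

\medskip\noindent\textbf{Step 3.} We show that the closures of general leaves share a subvariety of dimension $r-1$.

Suppose first that $\pi$ is almost proper. Then $F_x\cap F_{x'}=\emptyset$. A curve contracted by $e$ would meet both $P_x$ and $P_{x'}$, so $e$ is finite and $\xi$ is ample. On a general fiber, $K_\sG$ restricts to $K_{\bP^r}$, so $e^*Q$ has degree one there. Intersecting with $C_0$ and using \eqref{eq:degree}, we get $e^*Q\equiv\xi-d\,f$. This class is nonzero, and it is pseudo-effective because $x$ is very general. But $\xi^r\cdot(\xi-d\,f)=0$, which contradicts the ampleness of $\xi$.

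So some $\nu_0$-exceptional divisor dominates $Y$. Then $e^{-1}(X\setminus X^\circ)$ contains a prime divisor $S$ dominating $C$. It is disjoint from $C_0$, so $S\equiv k\big(\xi-(L\cdot C)f\big)$ with $k>0$. By \eqref{eq:degree},
$$
0\le\xi^r\cdot S=-k\,Q\cdot C\le0 .
$$
Hence $\Sigma=e(S)$ has dimension at most $r-1$. For every $c$, the map $e$ is finite on the hypersurface $S\cap P_c$, so $\Sigma=e(S\cap P_c)\subset F_c$ and $\dim\Sigma=r-1$. In particular $\Sigma\subset F_{x'}$, and $\Sigma$ is one of the finitely many components of $F_x\setminus X^\circ$. Fixing $x$ and varying $x'$, we find one such $\Sigma$ that lies in the closure of the general leaf.

\medskip\noindent\textbf{Step 4.} Fix $b\in\Sigma$. Lines in the leaves give a dominating family of morphisms $g\colon\bP^1\to X$ with $g(0)=b$ and $\deg g^*L=1$. By generic smoothness of the evaluation map, $g^*T_X(-1)$ is generically generated by its sections for general $g$. So all summands of $g^*T_X$ have positive degree. One of them has degree at least two, since $dg\ne0$. Thus $\deg g^*T_X\ge n+1$. For $j\le n$, the divisor $K_X+jL$ is negative on these curves, and so has no nonzero section. Lemma~\ref{lemma:Fujita} gives $(X,L)\cong(\bP^n,\sO(1))$.

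The closures of general leaves have degree one, so they are linear subspaces. The intersection of two of them is $\Sigma$. Hence $\Sigma$ is linear, $\sG$ is induced by the projection from $\Sigma$, and $-K_\sG\sim rL$. The pseudo-effective classes $K_\sF-K_\sG$ and $-K_\sF-tL$ have sum $(r-t)L$, so $t=r$ and $K_\sF\sim K_\sG$. The projection is smooth outside $\Sigma$, so $K_\sF-K_\sG$ is the pull-back of the canonical class of the foliation induced on $\bP^{n-r}$. That class is therefore trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Set $t=\widehat\iota(\sF)>0$, and choose an ample divisor $L$ with $-K_\sF-tL$ pseudo-effective. If $t\ge r^a(\sF)$, then by Lemma~\ref{lemma:compare} we may apply Proposition~\ref{prop:extremal} to $\sG=\sF^a$. It gives $t=r^a(\sF)$ and the stated description of $\sF$. Conversely, a foliation of that form has $\det\sF\cong\sO_{\bP^n}\big(r^a(\sF)\big)$, so equality holds.
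\end{proof}

For the last proof we quote two theorems. On a projective manifold, a foliation with $\mu^{\min}_\beta>0$ for some movable class $\beta$ has general leaves with rationally connected closure \cite[Theorem 1.1]{CP19}. The base of a maximal rationally connected fibration is not uniruled \cite{GHS03}.

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
Keep $t$ and $L$ as above. Let $X\map T$ be the map inducing $\sF^a$, and let $X\map Y\map T$ be its relative maximal rationally connected fibration \cite[IV.5]{Kol96}. Let $\sG$ be the foliation induced by $X\map Y$, and $r$ its rank. We take the model $Y$ of \ref{family}, and let $\sH$ be the foliation induced by $\sF$ on $Y$. We must show that $r=r^a(\sF)$.

The general leaves of $\sH^a$ are the general fibers of $Y\map T$, which are not uniruled. If $K_\sH$ were not pseudo-effective, Lemma~\ref{lemma:algebraic} and \cite{CP19} would give a nonzero subfoliation of $\sH^a$ with rationally connected leaves. So $K_\sH$ is pseudo-effective, and by Lemma~\ref{lemma:compare} so is $K_\sF-K_\sG$.

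Suppose that $r<r^a(\sF)$. Then $r\le r^a(\sF)-1\le t$, and Proposition~\ref{prop:extremal} applies. Thus $r=t=r^a(\sF)-1$, and we may take $Y=\bP^{n-r}$ with $K_\sH\sim0$. The foliation $\sC=\sH^a$ has rank one, and $-K_\sC$ is pseudo-effective by Lemma~\ref{lemma:compare}. So $\sC\cong\sO(k)$ with $k\ge0$, and $\sC$ is generically spanned by a global vector field. The closure of a general leaf of $\sC$ is then a curve on which a connected linear algebraic group acts nontrivially. Such a curve is rational, a contradiction.
\end{proof}

\end{document}
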